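\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\SuperHilb}{\mathrm{SuperHilb}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\End}{\mathrm{end}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\tensor}{\otimes}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf\large The Categorified Gelfand--Naimark Theorem,\\ One Vector at a Time}\\[0.4cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Baez's generalization of the Doplicher--Roberts theorem says that the
categorified Gelfand transform identifies any symmetric 2-H*-algebra with the
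category of representations of a compact supergroupoid. We give a short proof
that assumes no reconstruction theorem. The main step is to adjoin a vector to
an object while keeping all inner products positive. This is possible because
polynomials in the new vector act on symmetric Fock space, with errors of order
$1/n$ on the $n$-particle subspace. Repeating the step gives a fiber functor
that is already unitary. We need no determinants, no integrality of dimensions,
no commutative algebra in an ind-category, and no reduction to the finitely
generated case.
\end{abstract}

\section{Introduction}

The Gelfand--Naimark theorem recovers a commutative C*-algebra from its
homomorphisms to $\C$. Baez \cite[Section 6]{Baez} proved an analog one level
higher. The algebra is replaced by a symmetric 2-H*-algebra $H$, and $\C$ is
replaced by the category $\SuperHilb$ of finite-dimensional $\Z_2$-graded
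Hilbert spaces. The homomorphisms $H \to \SuperHilb$, or `fiber functors', form
a compact supergroupoid $\Spec(H)$, and the theorem says that
$H \simeq \Rep(\Spec(H))$.

The hard part is to show that there are any fiber functors at all. Baez takes
this from Doplicher and Roberts \cite{DR}, whose proof rests on their theory of
Cuntz algebras and crossed products. Deligne \cite{Deligne} independently found
an algebraic counterpart. The simplest proof of the unitary theorem that we know
of is M\"uger's \cite{Mueger}, which builds on the work of Deligne and Bichon
\cite{Bichon}; recent applications such as \cite{MW} cite it alongside
\cite{DR}. M\"uger shows that dimensions are integers and develops determinants.
For a finitely generated category he then constructs an absorbing commutative
monoid in the ind-category and divides it by a maximal ideal. This gives a fiber
functor to vector spaces. Further arguments make it unitary and remove the
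assumption of finite generation.

Here we take a more direct route. To see the idea, suppose $H$ is secretly the
category of representations of a compact group. The functor $\hom(1,\cdot)$
takes values in Hilbert spaces, and it fails to be a fiber functor only because
it is too small: it sees just the invariant vectors. So we should add morphisms
$v \maps 1 \to x$ until no more will fit. It is easy to add such a morphism
formally. But then $\End(1)$ grows from $\C$ to an algebra of `invariant
polynomials' in $v$ and $v^*$, and we must give these polynomials numerical
values in such a way that no vector acquires a negative squared length.

Physics suggests how. A large number of bosons in the same state behave like a
classical field. We therefore let $v$ and $v^*$ act on the symmetric Fock space
of $x$ by removing and inserting particles. When there are $n$ particles, two
such operations involve a common particle with probability $O(1/n)$. In the
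limit the invariant polynomials generate a commutative C*-algebra, and any
character of it supplies the values we need. Positivity comes for free, since we
are dealing with operators on Hilbert spaces. This counting argument,
Proposition \ref{count}, takes the place of the machinery listed above.

Several of the ingredients are borrowed. Splitting off copies of the unit object
one at a time is Deligne's strategy \cite[Section 7]{Deligne}, carried out there
with no $*$-structure. Adjoining indeterminate morphisms \cite{HT} and dividing
by negligible ones are standard constructions. When $x$ is an ordinary Hilbert
space, the fact that the shifts on symmetric Fock space generate the functions
on the unit sphere, modulo compact operators, is due to Arveson \cite{Arveson};
see \cite{HN} for related algebras with quantum group symmetry. The count is of
the kind familiar from quantum de Finetti theorems \cite{Stormer}. We treat odd
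objects by changing signs, and a nonsimple unit by decomposing it, as in
\cite{DR} and \cite{Baez} respectively. The passage from fiber functors to
groups is the classical Tannaka--Krein argument, in a form close to
\cite{Mueger,Woronowicz}. What we believe to be new is the use of Fock space to
make Deligne's splitting step positive.

Section \ref{prelim} sets up simple objects and parity. Section \ref{adjoin}
shows how to adjoin a vector, and Section \ref{recon} deduces the theorem. From
analysis we use basic facts about C*-algebras, including the commutative
Gelfand--Naimark theorem, together with the Tychonoff and Stone--Weierstrass
theorems and Schur orthogonality. From category theory we use coherence and
string diagrams \cite{JS,KL,MacLane}.

Unlike \cite{Baez}, we compose from right to left, so $gf$ means `first $f$,
then $g$'. Isomorphism classes of objects are assumed to form a set. We replace
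monoidal categories by small strict ones when convenient; since all associators
and unit laws are unitary, this respects $*$-structures.

\section{Symmetric 2-H*-algebras}\label{prelim}

By a {\it $*$-category} we mean a $\C$-linear category with antilinear maps
$* \maps \hom(x,y) \to \hom(y,x)$ such that $f^{**} = f$ and $(gf)^* = f^*g^*$.
A {\it projection} is a self-adjoint idempotent, and an {\it isometry} is a
morphism $w$ with $w^*w = 1$. A {\it symmetric $*$-category} is a $*$-category
with a symmetric monoidal structure for which $\tensor$ is bilinear,
$(f \tensor g)^* = f^* \tensor g^*$, and the associator, unit laws and symmetry
$B$ are unitary. An {\it adjunction} for $x$ is an object $\bar x$ with
morphisms $i \maps 1 \to x \tensor \bar x$ and $e \maps \bar x \tensor x \to 1$
satisfying the zigzag identities
\[ (1_x \tensor e)(i \tensor 1_x) = 1_x, \qquad
   (e \tensor 1_{\bar x})(1_{\bar x} \tensor i) = 1_{\bar x}. \]
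It gives linear isomorphisms
\begin{equation}\label{bend}
\hom(x,y) \cong \hom(1, y \tensor \bar x), \qquad
\hom(y,x) \cong \hom(\bar x \tensor y, 1),
\end{equation}
namely $f \mapsto (f \tensor 1)i$ and $f \mapsto e(1 \tensor f)$.

\begin{defn}
A {\rm symmetric 2-H*-algebra} is an abelian symmetric $*$-category in which
every object has an adjunction, and whose hom-sets are finite-dimensional
Hilbert spaces with
$\langle fg,h\rangle = \langle g,f^*h\rangle = \langle f,hg^*\rangle$.
It is {\rm connected} if $\End(1) = \C$.
A {\rm homomorphism} is a linear, $*$-preserving symmetric monoidal functor $T$
whose structure maps $T(x) \tensor T(y) \to T(x \tensor y)$ and $1 \to T(1)$
are unitary. A {\rm 2-homomorphism} is a monoidal natural transformation.
\end{defn}

We use the structure maps of a homomorphism as identifications. Their unitarity
is left implicit in \cite{Baez}, but the theorem requires it: otherwise
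rescaling them would give even $\Hilb$ infinitely many unitarily inequivalent
fiber functors. Homomorphisms in \cite{Baez} are also required to be exact. This
is automatic, since by the next proposition short exact sequences split.

\subsection{Simple objects}

An object $x$ is {\it simple} if $\End(x) = \C$. A {\it decomposition} of $x$ is
a finite family of isometries $w_k \maps x_k \to x$ with $x_k$ simple,
$w_k^* w_l = 0$ for $k \ne l$, and $\sum_k w_k w_k^* = 1_x$.

\begin{prop}\label{simple}
In a symmetric 2-H*-algebra, each $\End(x)$ is a C*-algebra, and $f^*f$ is
positive and nonzero whenever $f \ne 0$. Every object has a decomposition, and
a nonzero morphism between simple objects is a multiple of a unitary.
\end{prop}

Proof - Left multiplication is a faithful $*$-representation of $\End(x)$ on
itself, and $\langle g,f^*fg\rangle = \langle fg,fg\rangle$. This gives the
first sentence, and shows that $f^*f$ is invertible when $f$ is monic. In an
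abelian category a projection $\pi$ factors as $fg$ with $gf = 1$. The isometry
$w = f(f^*f)^{-1/2}$ satisfies $\pi w = w$ and $ww^*\pi = \pi$, so $ww^* = \pi$.
Writing $1_x$ as a sum of orthogonal minimal projections thus gives a
decomposition. Finally, a nonzero morphism between simple objects can be scaled
to an isometry $w$, and then $ww^*$ is a nonzero projection in $\C$. \qed

In particular, by decomposing a direct sum, we see that any finite list of
simple objects occurs in a decomposition of some object.

\subsection{Trace and parity}

In any symmetric monoidal category whose objects have adjunctions, the
{\it trace} of $f \maps x \to x$ is
\[ \tr(f) = e B_{x,\bar x} (f \tensor 1_{\bar x}) i \in \End(1). \]
In $\SuperHilb$ this is the supertrace. We recall the standard facts, which are
identities of string diagrams \cite{Deligne,KL}. The monoid $\End(1)$ is
commutative. The trace is independent of the adjunction, is the identity map on
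$\End(1)$, and satisfies $\tr(fg) = \tr(gf)$. For
$g \maps b \tensor c \to a \tensor c$, closing up the $c$ strand gives
$\tr_c(g) \maps b \to a$ with
\begin{equation}\label{partial}
\tr(g(f \tensor 1_c)) = \tr(\tr_c(g) f) \qquad \hbox{for all } f \maps a \to b.
\end{equation}
Lastly, let $S_n$ act on $x^{\tensor n}$ by the symmetry. If $\pi \in \End(x)$
is idempotent and $\sigma \in S_n$ has $\ell(\sigma)$ cycles, then each cycle
closes up to a single loop, so
\begin{equation}\label{cycles}
\tr(\pi^{\tensor n}\sigma) = \tr(\pi)^{\ell(\sigma)}.
\end{equation}

\begin{defn}
An object $x$ of a symmetric $*$-category has {\rm parity} $\epsilon = \pm 1$ if
it has an adjunction with $e = \epsilon\, i^* B_{\bar x,x}$. We call it
{\rm even} if $\epsilon = 1$ and {\rm odd} if $\epsilon = -1$.
\end{defn}

\begin{prop}\label{parity}
In a connected symmetric 2-H*-algebra, every simple object has a unique parity.
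If $x$ has parity $\epsilon$, so does every simple summand of $x$. If also $y$
has parity $\epsilon'$, then $x \tensor y$ has parity $\epsilon\epsilon'$.
\end{prop}

Proof - Let $x$ be simple, choose an adjunction, and write $B = B_{\bar x,x}$.
By (\ref{bend}), $e = c\, i^*B$ for some nonzero $c \in \C$. Applying $*$ and
the symmetry to the zigzag identities shows that
$(Be^*, i^*B) = (\bar c\, i, c^{-1}e)$ is again an adjunction. Thus
$\bar c/c = 1$, so $c$ is real. Replacing $(i,e)$ by
$(|c|^{1/2}i, |c|^{-1/2}e)$ makes $c = \pm 1$.

If $x$ is any object of parity $\epsilon$ and $w \maps y \to x$ is a nonzero
isometry, then $\tr(1_y) = \tr(ww^*) = \epsilon\, \xi^*\xi$, where
$\xi = (w^* \tensor 1)i \ne 0$. So $\epsilon$ is the sign of $\tr(1_y)$. This
proves uniqueness and the claim about summands. For $x \tensor y$, use the
adjunction with $i = (1 \tensor i_y \tensor 1)i_x$ and
$e = e_y(1 \tensor e_x \tensor 1)$. \qed

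In $\SuperHilb$ the even and odd lines have parities $1$ and $-1$. Homomorphisms
preserve the equation defining parity. Thus a homomorphism to $\SuperHilb$ sends
even objects to purely even spaces, and odd objects to purely odd spaces.

\section{Adjoining a Vector}\label{adjoin}

We shall enlarge categories by adding morphisms, never objects. So we work in a
setting where direct sums and subobjects are not required.

\begin{defn}
A {\rm positive category} is a small strict symmetric $*$-category in which
every object is even, $\End(1) = \C$, and $\xi^*\xi > 0$ for every nonzero
$\xi \maps 1 \to a$. An {\rm extension} of a positive category $K$ is a positive
category with the same objects that contains $K$ as a symmetric $*$-subcategory.
\end{defn}

Throughout this section $K$ is a positive category. We call the elements of
$\hom(1,a)$ {\it vectors}, and give them the inner product $\xi^*\eta$. For
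$f \maps a \to b$, evenness of $a$ gives
\begin{equation}\label{square}
\tr(f^*f) = \xi^*\xi, \qquad \xi = (f \tensor 1_{\bar a})i ,
\end{equation}
so by (\ref{bend}) $\tr(f^*g)$ is an inner product on $\hom(a,b)$. If
$\xi_1, \dots, \xi_m$ are orthonormal vectors in $a$, then
$\pi = 1_a - \sum_k \xi_k\xi_k^*$ is a projection, and
\begin{equation}\label{bessel}
0 \le \tr(\pi^*\pi) = \tr(1_a) - m .
\end{equation}
Thus $\dim \hom(1,a) \le \tr(1_a)$, and by (\ref{bend}) all hom-sets are
finite-dimensional. Acting on itself by left multiplication, each $\End(a)$ is
a C*-algebra.

Fix an object $x$ and a nonzero projection $\pi \in \End(x)$. Our goal is an
extension of $K$ containing a nonzero vector in the range of $\pi$. We write
$x^n$ for $x^{\tensor n}$.

\subsection{Polynomials}

First we adjoin an indeterminate $v \maps 1 \to x$. A {\it monomial} from $a$ to
$b$ of {\it degree} $(p,q)$ is a morphism
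\[ f \maps x^p \tensor a \to x^q \tensor b \]
of $K$. It stands for the expression
$((v^*)^{\tensor q} \tensor 1_b)\, f\, (v^{\tensor p} \tensor 1_a)$. Let $K[v]$
have the same objects as $K$, with the morphisms from $a$ to $b$ given by
\[ \bigoplus_{p,q \ge 0} \hom(x^p \tensor a, x^q \tensor b) \]
modulo the linear relations $f = (\sigma \tensor 1_b) f (\tau \tensor 1_a)$ for
$\sigma \in S_q$, $\tau \in S_p$. Given $f$ as above and monomials
$g \maps x^r \tensor b \to x^s \tensor c$ and
$f' \maps x^r \tensor a' \to x^s \tensor b'$, define the composite and tensor
product to be the following monomials of degree $(p+r,q+s)$:
\begin{align*}
g \bullet f &= (1_{x^q} \tensor g)(B_{x^r,x^q} \tensor 1_b)(1_{x^r} \tensor f),\\
f \boxtimes f' &= (1_{x^q} \tensor B_{b,x^s} \tensor 1_{b'})(f \tensor f')
                  (1_{x^p} \tensor B_{x^r,a} \tensor 1_{a'}).
\end{align*}
The adjoint of $f$ is $f^*$, of degree $(q,p)$. Identities and symmetries are
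those of $K$, in degree $(0,0)$.

In string diagrams, these formulas say to compose or tensor as usual and lead
the extra $x$ strands out to the boundary. The relations say to ignore the order
in which those strands arrive, so the operations are well defined. For each
axiom of a strict symmetric $*$-category, the two sides are diagrams with the
same boxes and the same connections, differing at most in that order. Hence
$K[v]$ is a strict symmetric $*$-category. It contains $K$ in degree $(0,0)$, so
all its objects are even and (\ref{square}) holds in it. Let $R$ be the
commutative $*$-algebra of endomorphisms of $1$ in $K[v]$.

The vector $\pi v \maps 1 \to x$ is the monomial $\pi$ of degree $(1,0)$. Its
squared length $v^*\pi v \in R$ is the monomial $\pi$ of degree $(1,1)$.

\subsection{Fock space}

For each object $a$, let $L(a)$ be the Hilbert space direct sum of the spaces
$\hom(z,a)$ over all objects $z$ of $K$. Morphisms of $K$ act on these by
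composition, faithfully and compatibly with $*$. Given $f \maps a \to b$, for
some $C_f > 0$ we can write $C_f^2\, 1_a - f^*f = k^*k$ in the C*-algebra
$\End(a)$. Tensoring this equation with $1_y$ shows that
\[ \| 1_y \tensor f \| \le C_f \qquad \hbox{for every object } y. \]
So we may treat the morphisms of $K$ as bounded operators.

Let $P_n = \frac{1}{n!}\sum_{\sigma \in S_n} \sigma$ be the symmetrizing
projection on $x^n$. We also write $\sigma$ and $P_n$ for $\sigma \tensor 1_a$
and $P_n \tensor 1_a$. Define
\[ \Fock_n(a) = P_n L(x^n \tensor a), \qquad
   \Fock(a) = \bigoplus_{n \ge 0} \Fock_n(a). \]
A monomial $f$ from $a$ to $b$ of degree $(p,q)$ gives operators
\[ f_n = P_{n-p+q}\,(1_{x^{n-p}} \tensor f)\,P_n
   \maps \Fock_n(a) \to \Fock_{n-p+q}(b) \qquad (n \ge p) \]
of norm at most $C_f$. Let $\tilde f \maps \Fock(a) \to \Fock(b)$ be their
direct sum, taken to be zero on the summands with $n < p$. Since symmetrizers
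absorb permutations, $f \mapsto \tilde f$ extends linearly to all morphisms of
$K[v]$. It preserves identities and adjoints. It also preserves composition
when the number of particles is large:

\begin{prop}\label{count}
Let $f$ be a monomial from $a$ to $b$ of degree $(p,q)$, and $g$ a monomial
from $b$ to $c$ of degree $(r,s)$. For $n > p+r$ and $m = n-p+q$,
\[ \| g_m f_n - (g \bullet f)_n \| \le \frac{2qr}{m}\, C_f C_g . \]
\end{prop}

Proof - Expanding the middle symmetrizer, $g_m f_n$ is the average over
$\sigma \in S_m$ of
\[ X_\sigma = P_{m-r+s}\,(1_{x^{m-r}} \tensor g)\,\sigma\,
              (1_{x^{n-p}} \tensor f)\,P_n , \]
and $\|X_\sigma\| \le C_fC_g$. Call $\sigma$ {\it good} if it sends none of the
last $q$ positions, which come out of $f$, to the last $r$ positions, which go
into $g$. The proportion of permutations that are not good is at most $qr/m$.

The permutation $\sigma_0 = 1_{x^{n-p-r}} \tensor B_{x^r,x^q}$ is good, and
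$X_{\sigma_0} = (g \bullet f)_n$ by definition. Any good $\sigma$ fills the last
$r$ positions from among the first $n-p$, so $\sigma = \tau\sigma_0\tau'$, where
$\tau'$ permutes only the first $n-p$ positions and $\tau$ only the first $m-r$.
Now $\tau'$ slides past $f$ and $\tau$ slides past $g$, and both are absorbed by
the outer symmetrizers. Thus $X_\sigma = (g \bullet f)_n$ for every good
$\sigma$, and the estimate follows. \qed

From now on we write composition and tensor product in $K[v]$ in the ordinary
way.

\begin{prop}\label{character}
There is a unital $*$-homomorphism $\chi \maps R \to \C$ such that
$\chi(\xi^*\xi) \ge 0$ for every $\xi \maps 1 \to a$ in $K[v]$, and
$\chi(v^*\pi v) > 0$.
\end{prop}

Proof - The bounded operators on $\Fock(1)$ that change $n$ by a bounded amount
form a unital $*$-algebra. Those supported on finitely many summands form a
$*$-ideal in it. Let $\mathcal B$ and $\mathcal J$ be the norm closures of this
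algebra and this ideal. Every $X \in \mathcal J$ satisfies
$\|X|_{\Fock_n(1)}\| \to 0$. Conversely, an operator with this property that
shifts $n$ by a constant lies in $\mathcal J$, being the norm limit of its
truncations. So Proposition \ref{count} and bilinearity give
\[ \tilde g \tilde f - \widetilde{gf} \in \mathcal J \qquad
   \hbox{for all } f \maps 1 \to a, \ g \maps a \to 1 \hbox{ in } K[v]. \]
Taking $a = 1$, we obtain a unital $*$-homomorphism from $R$ to the C*-algebra
$\mathcal B/\mathcal J$. Taking $f = \xi$ and $g = \xi^*$, we see that it sends
$\xi^*\xi$ to the class of the positive operator
$\tilde\xi^{\,*}\tilde\xi \in \mathcal B$, and hence to a positive element.

The operator associated to $v^*\pi v$ acts on $\Fock_n(1)$, for $n \ge 1$, as
$P_n(1 \tensor \pi)P_n$. It therefore fixes the range of the projection
$\pi^{\tensor n}P_n$. This projection is nonzero, since $\tr(\pi) > 0$ and
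(\ref{cycles}) gives
\[ \tr(\pi^{\tensor n}P_n) =
   \frac{1}{n!}\sum_{\sigma \in S_n} \tr(\pi)^{\ell(\sigma)} > 0. \]
So the image of $v^*\pi v$ in $\mathcal B/\mathcal J$ is nonzero. The closure of
the image of $R$ is a commutative unital C*-algebra. By the Gelfand--Naimark
theorem it has a character that is nonzero on this element. Characters are
nonnegative on positive elements, so pulling back to $R$ gives $\chi$. \qed

\subsection{The extension}

\begin{prop}\label{vector}
Let $\pi \in \End(x)$ be a nonzero projection in a positive category $K$. Then
some extension of $K$ contains a nonzero vector $\xi \maps 1 \to x$ with
$\pi\xi = \xi$.
\end{prop}

Proof - Take $\chi$ as in Proposition \ref{character}. By (\ref{square}), the
form $\chi(\tr(f^*g))$ is positive semidefinite on each hom-set of $K[v]$. Call
$f \maps a \to b$ {\it null} if $\chi(\tr(f^*f)) = 0$. By the Cauchy--Schwarz
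inequality, this holds if and only if $\chi(\tr(gf)) = 0$ for all
$g \maps b \to a$. Thus the null morphisms form linear subspaces. By cyclicity
of the trace they are closed under $*$ and under composition with arbitrary
morphisms. By (\ref{partial}) and the symmetry they are closed under tensoring
with identities, and hence with arbitrary morphisms.

The quotient $K'$ of $K[v]$ by the null morphisms is therefore a symmetric
$*$-category whose objects are even. In it $\End(1) = R/\ker\chi = \C$, and
nonzero vectors have positive squared length by construction. So $K'$ is
positive. No nonzero morphism $f$ of $K$ is null, since $\tr(f^*f)$ is already a
positive number. So $K'$ extends $K$. Finally, $\xi = \pi v$ is not null, and
$\pi\xi = \xi$. \qed

\section{Reconstruction}\label{recon}

We now recall the definitions of \cite{Baez} needed to state the theorem.

\begin{defn}
A {\rm compact supergroupoid} is a groupoid $G$ with finitely many isomorphism
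classes of objects, compact Hausdorff hom-sets and continuous operations,
together with a natural transformation $\beta \maps 1_G \To 1_G$ such that
$\beta^2 = 1$. A {\rm representation} of $G$ is a functor $G \to \SuperHilb$
that is continuous on hom-sets, sends morphisms to unitaries, and sends $\beta$
to the grading operator. Representations and natural transformations form a
symmetric 2-H*-algebra $\Rep(G)$ under pointwise operations.
\end{defn}

Here the grading operator is $1$ on even vectors and $-1$ on odd ones. It is the
`balancing' of $\SuperHilb$.

\begin{defn}
For a symmetric 2-H*-algebra $H$, let $\Spec(H)$ be the groupoid of
homomorphisms $T \maps H \to \SuperHilb$ and unitary 2-homomorphisms. Its
hom-sets have the topology of componentwise convergence, and $(\beta_T)_x$ is
the grading operator of $T(x)$. The {\rm categorified Gelfand transform} sends
an object $x$ and a morphism $f$ of $H$ to $\hat x$ and $\hat f$, where
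\[ \hat x(T) = T(x), \qquad \hat x(\alpha) = \alpha_x, \qquad \hat f_T = T(f). \]
\end{defn}

We first show that the spectrum has an object, and then that it has enough
morphisms.

\subsection{Objects of the spectrum}

\begin{thm}\label{exist}
Every connected symmetric 2-H*-algebra $H$ has a homomorphism to $\SuperHilb$.
\end{thm}

Proof - We first construct a homomorphism from any positive category $K$ to
$\Hilb$. Say that $x$ is {\it split} if $1_x = \sum_k \xi_k\xi_k^*$ for some
orthonormal vectors $\xi_k \maps 1 \to x$. A split object stays split in any
extension. If $x$ is not split, choose an orthonormal basis $\xi_k$ of
$\hom(1,x)$ and apply Proposition \ref{vector} to
$\pi = 1_x - \sum_k \xi_k\xi_k^*$. The new vector is orthogonal to the $\xi_k$,
so $\dim\hom(1,x)$ goes up. By (\ref{bessel}) this dimension never exceeds
$\tr(1_x)$, which is the same in every extension. So after finitely many steps
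$x$ is split.

Well-order the objects and split them in turn, taking unions at limit stages.
The union of a chain of extensions is an extension, since each instance of an
axiom involves only finitely many morphisms. We arrive at an extension $K'$ in
which all objects are split. Set
\[ T(x) = \hom_{K'}(1,x), \qquad T(f)\xi = f\xi . \]
This is a linear $*$-preserving functor to $\Hilb$ with $T(1) = \C$. The tensor
product of $K'$ gives natural isometries
$T(x) \tensor T(y) \to T(x \tensor y)$. They are associative and unital, and by
naturality of $B$ they carry the flip to $T(B_{x,y})$. They are onto, for if the
vectors $\xi_k$ split $x$ and the vectors $\eta_l$ split $y$, then
$1_{x \tensor y} = \sum_{k,l} (\xi_k \tensor \eta_l)(\xi_k \tensor \eta_l)^*$.
So $T$ is a homomorphism.

Now consider $H$. By Propositions \ref{simple} and \ref{parity} there is a
natural self-adjoint unitary $\theta_x \maps x \to x$ acting on each simple
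summand by its parity, and $\theta_{x \tensor y} = \theta_x \tensor \theta_y$.
Let $B^\flat_{x,y}$ be $B_{x,y}$ with its sign reversed on the tensor product of
the odd parts of $x$ and $y$. Since parity is multiplicative, this is again a
unitary symmetry. Write $H^\flat$ for $H$ with this symmetry.

If $x$ is simple of parity $\epsilon$, then $\bar x$ is simple too. It has the
same parity, because the even object $1$ is a summand of $x \tensor \bar x$.
Hence $e = \epsilon\, i^*B_{\bar x,x} = i^*B^\flat_{\bar x,x}$, so $x$ is even
in $H^\flat$. For general $x$, take a decomposition $w_k \maps x_k \to x$ and an
object $\bar x$ with a decomposition $\bar w_k \maps \bar x_k \to \bar x$. The
adjunction
\[ i = \sum_k (w_k \tensor \bar w_k)i_k, \qquad
   e = \sum_k e_k(\bar w_k^* \tensor w_k^*) \]
shows that $x$ is even in $H^\flat$. So $H^\flat$ is positive, and has a
homomorphism $T$ to $\Hilb$. Grade $T(x)$ by the operator $T(\theta_x)$. All the
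maps $T(f)$ and the structure maps preserve this grading, and $T(B_{x,y})$ is
the symmetry of $\SuperHilb$. \qed

\subsection{Morphisms of the spectrum}

Let $H$ be connected, and let $S,T \in \Spec(H)$. Choose a set $\Lambda$ of
representatives for the simple objects, with $1 \in \Lambda$. Choose orthonormal
bases of $S(\lambda)$ and $T(\lambda)$ for each $\lambda \in \Lambda$, using
$1 \in \C$ when $\lambda = 1$.

Give each $\lambda$ an adjunction with $e = \epsilon\, i^*B$, and put
$d_\lambda = ee^* > 0$. Since $S(e)S(e)^* = d_\lambda$, the space $S(\lambda)$
is nonzero. Let $s_j$ be its chosen basis, and let $\bar s_j$ be the basis of
$S(\bar\lambda)$ dual to it under the pairing $S(e)$. Then
$S(i) = \sum_j s_j \tensor \bar s_j$. The dual basis is orthonormal: $S(B)$ is
$\epsilon$ times the flip, so
\[ \delta_{jk} = S(e)(\bar s_j \tensor s_k) = S(i)^*(s_k \tensor \bar s_j)
   = \langle \bar s_k, \bar s_j \rangle . \]
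The same remarks apply to $T$.

\begin{prop}\label{enough}
The matrix entries $\alpha \mapsto (\alpha_\lambda)_{jk}$, for
$\lambda \in \Lambda$, are linearly independent functions on the set $\hom(S,T)$
of unitary 2-homomorphisms. In particular, this set is nonempty.
\end{prop}

Proof - Let $A$ be the vector space with a basis of symbols $u^\lambda_{jk}$,
one for each of these entries. We shall make $A$ a subalgebra of a commutative
C*-algebra. Regard the matrix $u_\lambda = (u^\lambda_{jk})$ as a linear map
$S(\lambda) \to T(\lambda)$ with coefficients in $A$. For any object $x$, take a
decomposition $w_k \maps \lambda_k \to x$ with $\lambda_k \in \Lambda$, and put
\begin{equation}\label{extend}
u_x = \sum_k T(w_k)\, u_{\lambda_k}\, S(w_k^*).
\end{equation}
Morphisms between members of $\Lambda$ are scalars or zero, so
$T(f)u_x = u_yS(f)$ for all $f \maps x \to y$. In particular $u_x$ is
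independent of the decomposition.

Define a bilinear product on $A$ by requiring
$u_\lambda \tensor u_\mu = u_{\lambda \tensor \mu}$, where the left side is the
matrix of products $u^\lambda_{jk}u^\mu_{lm}$. By naturality,
$u_x \tensor u_y = u_{x \tensor y}$ for all $x$ and $y$. Hence the product is
associative, with unit $u_1$. It is commutative by naturality with respect to
$B_{\lambda,\mu}$, because $S(B_{\lambda,\mu})$ and $T(B_{\lambda,\mu})$ are
both the flip times the same sign.

Let $\bar u^\lambda_{jk}$ be the entries of $u_{\bar\lambda}$ in the dual bases.
Naturality with respect to $e$ and $i$ says that
\begin{equation}\label{unitary}
\sum_j \bar u^\lambda_{jk}\, u^\lambda_{jl} = \delta_{kl}, \qquad
\sum_l u^\lambda_{jl}\, \bar u^\lambda_{kl} = \delta_{jk}.
\end{equation}
Define an antilinear map $*$ on $A$ by
$(u^\lambda_{jk})^* = \bar u^\lambda_{jk}$, and write $\dagger$ for the
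resulting conjugate transpose of matrices. Then (\ref{unitary}) says that
$u_\lambda^\dagger = u_\lambda^{-1}$, so by (\ref{extend})
$u_x^\dagger = u_x^{-1}$ for all $x$. Taking $x = \lambda \tensor \mu$ gives
$(u_\lambda \tensor u_\mu)^\dagger = u_\lambda^\dagger \tensor u_\mu^\dagger$,
so $*$ is multiplicative. Applying $\dagger$ to
$u_\lambda^\dagger u_\lambda = 1$ now gives
$u_\lambda^{\dagger\dagger} = u_\lambda$. So $A$ is a commutative $*$-algebra.

Let $h \maps A \to \C$ take the coefficient of $u_1$. By (\ref{bend}),
$\bar\lambda \tensor \mu$ contains no copy of $1$ if $\lambda \ne \mu$, and
exactly one, given by the isometry $d_\lambda^{-1/2}e^*$, if $\lambda = \mu$. So
by (\ref{extend}), $h(u_{\bar\lambda \tensor \mu})$ is $0$ in the first case and
$T(e^*)S(e)/d_\lambda$ in the second. In terms of entries,
\[ h\bigl((u^\lambda_{jk})^*\, u^\mu_{lm}\bigr) =
   \delta_{\lambda\mu}\,\delta_{jl}\,\delta_{km}/d_\lambda . \]
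Thus $h(a^*a')$ is an inner product on $A$. Multiplication operators are bounded
for it, since (\ref{unitary}) gives $\sum_j \|u^\lambda_{jk}a\|^2 = \|a\|^2$.
Acting on its own completion, $A$ therefore embeds in a commutative C*-algebra.

By the Gelfand--Naimark theorem, for any nonzero
$a = \sum c^\lambda_{jk}u^\lambda_{jk}$ there is a unital $*$-homomorphism
$\chi \maps A \to \C$ with $\chi(a) \ne 0$. The maps $\alpha_x = \chi(u_x)$ are
natural, monoidal and unitary. They preserve the grading, since $S(\lambda)$ and
$T(\lambda)$ have the same parity. So $\alpha \in \hom(S,T)$, and
$\sum c^\lambda_{jk}(\alpha_\lambda)_{jk} \ne 0$. \qed

\subsection{The Gelfand transform}

\begin{thm}[Baez, Doplicher--Roberts]\label{main}
For any symmetric 2-H*-algebra $H$, the groupoid $\Spec(H)$ is a compact
supergroupoid, and the categorified Gelfand transform $H \to \Rep(\Spec(H))$
extends to an equivalence of symmetric 2-H*-algebras.
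\end{thm}

Proof - Each $\hom(S,T)$ is a closed subset of the product over $x$ of the
spaces of unitaries $S(x) \to T(x)$. So it is compact Hausdorff, and the
groupoid operations are continuous. The grading operator squares to $1$,
respects tensor products and commutes with all morphisms of $\SuperHilb$, so
$\beta$ has the required properties. Each $\hat x$ is a representation, and the
structure maps of the functors $T$ make the transform a homomorphism.

It remains to show that $\Spec(H)$ has finitely many isomorphism classes, and
that the transform is fully faithful and essentially surjective. Indeed, by
polar decomposition each representation is then unitarily isomorphic to some
$\hat x$. Transporting structure along such unitaries gives a homomorphism that
is inverse to the transform up to unitary 2-homomorphisms.

Suppose first that $H$ is connected. By Theorem \ref{exist} and Proposition
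\ref{enough}, $\Spec(H)$ has exactly one isomorphism class. Fix an object $T$,
and let $U$ be the compact group $\hom(T,T)$. Evaluation at $T$ is an
equivalence from $\Rep(\Spec(H))$ to the category of finite-dimensional
continuous unitary representations of $U$. Its inverse grades a representation
by the action of the central element $\beta_T$, and extends it along chosen
isomorphisms from $T$ to the other objects. So by Proposition \ref{simple} we
need only show that the $T(\lambda)$, $\lambda \in \Lambda$, list each
irreducible representation of $U$ exactly once.

They are nonzero and their matrix entries are linearly independent, by
Proposition \ref{enough}. So they are irreducible and pairwise inequivalent. The
span of these entries in $C(U)$ contains the constants and separates points. It
is closed under products, since
$\alpha_\lambda \tensor \alpha_\mu = \alpha_{\lambda \tensor \mu}$. It is closed
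under conjugation, since in the dual basis $\alpha_{\bar\lambda}$ is the inverse
transpose of the unitary matrix $\alpha_\lambda$. By the Stone--Weierstrass
theorem it is dense. The entries of any further irreducible representation would
be orthogonal to this span by Schur orthogonality, which is impossible.

In general, let $z_1, \dots, z_r$ be the minimal projections of the
finite-dimensional commutative C*-algebra $\End(1)$. Let $H_j$ have the same
objects as $H$, with hom-sets $z_j \tensor \hom(x,y)$. On each simple object of
$H$, one $z_j$ acts as $1$ and the others as $0$. So each $H_j$ is a connected
symmetric 2-H*-algebra, and $f \mapsto (z_j \tensor f)_j$ is an equivalence from
$H$ to $\prod_j H_j$. Any $T \in \Spec(H)$ sends exactly one $z_j$ to $1$ and
the others to $0$, so it factors uniquely through that $H_j$. Isomorphic objects
of $\Spec(H)$ select the same $j$. Thus $\Spec(H)$ is the disjoint union of the
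$\Spec(H_j)$, and has $r$ isomorphism classes. Moreover
$\Rep(\Spec(H)) = \prod_j \Rep(\Spec(H_j))$, and the transform of $H$ becomes
the product of the transforms of the $H_j$, each of which is an equivalence.
\qed

\section{Conclusions}

The categorified Gelfand--Naimark theorem has come down to two applications of
the ordinary one. The first, in Proposition \ref{character}, produces the
objects of the spectrum. The second, in Proposition \ref{enough}, produces its
morphisms. Integrality of dimensions is now a consequence rather than an input,
since $\tr(1_x)$ equals the superdimension of $T(x)$. The given inner products
on the hom-sets of $H$ served only to prove Proposition \ref{simple}. So the
argument also applies to the semisimple C*-categories of the original
Doplicher--Roberts theorem.

The proof also shows where the hypotheses matter. Symmetry lets us write $P_n$
as an average of unitaries, so that Proposition \ref{count} is a matter of
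counting. For a mere braiding there is no such formula, and there need be no
fiber functor. Evenness makes every term of $\tr(\pi^{\tensor n}P_n)$ positive,
so that Fock space has room for arbitrarily many particles. For an odd object
the exclusion principle cuts Fock space off after finitely many steps, which is
why the signs must be changed first.

\end{document}
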